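\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zb}{\overline{\mathbb{Z}}_\ell}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\rb}{\bar\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\frob}{\mathrm{Frob}}

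\title[Level lowering with one auxiliary prime]{Level lowering modulo prime powers with one auxiliary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the uniqueness hypothesis from the level lowering theorem of Dahmen and Yazdani, for elliptic curves with large mod $\ell$ image, while keeping a newform in the conclusion. The price is one auxiliary prime in the level, and this is best possible. The congruence holds modulo $\ell^{r-1/2}$, hence modulo $\ell^r$ in the sense of Taix\'es i Ventosa and Wiese. With two auxiliary primes we obtain a newform with coefficients in $\Z_\ell$ and a congruence in $\Z/\ell^r\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Ribet's theorem \cite{Ribet} turns the absence of ramification in the $\ell$-torsion of an elliptic curve $E/\Q$ into a congruence modulo $\ell$ with a newform of a smaller level $N_0$. Dahmen and Yazdani \cite{DY}, following Dieulefait and Taix\'es i Ventosa \cite{DT}, proved a version modulo $\ell^r$ and used it to solve twisted Fermat equations. They assume that just one newform of level $N_0$, counting conjugates, is congruent to $E$ modulo $\ell$. Without this assumption their conclusion can fail.

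There are two ways to go on. One may settle for a \emph{weak} eigenform, that is, a homomorphism from the Hecke algebra to $\Z/\ell^r\Z$ which need not come from any newform. A theorem of Dummigan is of this kind; see \cite[Section 4]{TsW}. Or one may insist on a newform and allow auxiliary primes in its level. This was done by Camporino and Pacetti \cite{CP}, and related lifting theorems are due to Khare and Ramakrishna \cite{KR}. These works use the method of Ramakrishna \cite{Ram}, which adds primes until a dual Selmer group has been killed. The number of primes therefore grows with the size of that group.

We show that one auxiliary prime suffices, however many newforms are congruent to $E$, and that two suffice if the newform is required to have coefficients in $\Z_\ell$. We do not kill the dual Selmer group. Instead we prove that an auxiliary prime perturbs the equations of the deformation ring, and that the first order term of the perturbation can be prescribed freely. We then choose this term so that the equations have a solution close to $E$ whatever the higher order terms are.

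Section \ref{sec main} contains the main result, Theorem \ref{thm main}, and reduces it to a lifting statement. Section \ref{sec image} concerns the image of the universal deformation. The effect of an auxiliary prime is computed in Section \ref{sec aux}, and the resulting equations are solved in Section \ref{sec solve}. Section \ref{sec necessity} shows that the last auxiliary prime cannot be avoided.

\section{Level lowering modulo prime powers}\label{sec main}

Throughout, $\ell$ is an odd prime and $\eps$ is the $\ell$-adic cyclotomic character of $G_\Q$. We write $G_p\supset I_p$ for decomposition and inertia groups at $p$, and $G_S$ for the Galois group of the maximal extension of $\Q$ unramified outside $S$ and $\infty$. Fix an embedding $\overline{\Q}\to\overline{\Q}_\ell$, and normalize the valuation $v$ of $\overline{\Q}_\ell$ by $v(\ell)=1$. All newforms have weight $2$ and trivial character. A newform $f$ gives a representation $\rho^f:G_\Q\to\GL_2(\Zb)$. An elliptic curve $E/\Q$ gives $\rho^E:G_\Q\to\GL_2(\Z_\ell)$, with reductions $\rho^E_{\ell^r}$. For a rational number $t>0$ we write
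\[\rho^f\equiv\rho^E\pmod{\ell^t}\]
if the two representations are isomorphic over $\Zb/\ell^t\Zb$. When the coefficients may be ramified, the standard meaning of a congruence modulo $\ell^r$ is that this holds for some $t>r-1$; see \cite{TaW}. One then says that $\rho^E_{\ell^r}$ \emph{strongly arises} from the level of $f$ \cite{CKW}.

\begin{definition}
A representation $\rb:G_\Q\to\GL_2(\F_\ell)$ has \emph{large image} if the adjoint representation $V=\ad^0\rb$ on matrices of trace zero is absolutely irreducible.
\end{definition}

A surjective $\rb$ has large image, also for $\ell=3$. If $E$ is semistable and $E[\ell]$ is irreducible, then $\rho^E_\ell$ is surjective \cite[Proposition 1]{Serre}.

\begin{theorem}\label{thm main}
Let $E/\Q$ be an elliptic curve with minimal discriminant $\Delta$ and conductor $N=N_0M$, where $M$ is square free and coprime to $N_0$. Let $r\geq1$, and assume that
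\begin{itemize}
\item $\ell^r\mid v_p(\Delta)$ for every prime $p\mid M$,
\item if $p\mid N_0$ is a prime of potentially multiplicative reduction, then $G_p$ does not act on $E[\ell]$ by scalars,
\item $\ell^2\nmid N$,
\item $\rho^E_\ell$ has large image.
\end{itemize}
Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $r\geq2$, there is a newform $f$ of level $N_0D$, where $D$ is $1$ or a prime, such that
\[\rho^f\equiv\rho^E\pmod{\ell^{r-1/2}}.\]
In particular $\rho^E_{\ell^r}$ strongly arises from level $N_0D$. If $D=1$ is not possible, then $D$ can be any prime in a set of positive density.
\item There is a newform $f$ of level $N_0D$, where $D$ is a product of at most two distinct primes, such that $f$ has coefficients in $\Z_\ell$ and
\[\rho^f\equiv\rho^E\pmod{\ell^r}.\]
\end{enumerate}
In both cases $D$ can be taken coprime to $\ell N$ and to any given positive integer. For primes $p\nmid\ell N_0D$ we have, to the same modulus,
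\[a_p(f)\equiv a_p(E)\quad\text{if }p\nmid M,\qquad a_p(f)\equiv a_p(E)(1+p)\quad\text{if }p\mid M.\]
\end{theorem}

\begin{remark}
We compare the assumptions with those of \cite{DY}. The uniqueness of the newform and the unramifiedness of its prime above $\ell$ are no longer assumed. At a prime $p\mid N_0$ of multiplicative reduction, our second assumption holds if $\ell\nmid v_p(\Delta)$, as is required in \cite{DY}, and it also holds whenever $p\not\equiv1\pmod\ell$. Large image is more restrictive than the strong irreducibility used there, since it excludes all dihedral images. The two notions agree for semistable curves, such as the Frey curves of \cite{DY}. In (b) the chosen prime of the coefficient field of $f$ is unramified of degree one, just as in the conclusion of \cite{DY}.
\end{remark}

\begin{remark}
The closest earlier result is \cite[Corollary 1.1]{CP}. It treats more general modular forms, assumes $\ell\geq5$ and big image, and has an unspecified finite set of auxiliary primes. We know of no earlier absolute bound for their number, even in the case $r=1$ of (b).
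\end{remark}

We now set up the deformation theory. Fix $\rb:G_\Q\to\GL_2(\F_\ell)$ with large image and determinant $\eps\bmod\ell$. Lifts are taken over complete Noetherian local $\Z_\ell$-algebras $A$ with residue field $\F_\ell$, and always have determinant $\eps$. A \emph{smooth condition} at $p$ is a class of lifts of $\rb|_{G_p}$ which is stable under strict equivalence and is represented by a quotient of the universal lifting ring isomorphic to a power series ring over $\Z_\ell$, in $3$ variables if $p\neq\ell$ and in $4$ variables if $p=\ell$.

\begin{lemma}\label{lem local}
The following are smooth conditions.
\begin{enumerate}[label=(\roman*)]
\item The unramified lifts, if $p\neq\ell$ and $\rb$ is unramified at $p$.
\item The flat lifts, if $p=\ell$ and $\rb$ is flat at $\ell$.
\item The lifts strictly equivalent to one of the form $\chi\otimes\left(\begin{smallmatrix}\eps&*\\0&1\end{smallmatrix}\right)$, if $\chi:G_p\to\{\pm1\}$ is a character and $\rb|_{G_p}$ is non-scalar and has this form in a chosen basis.
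\item The lifts whose restriction to $I_p$ is strictly equivalent to $\rho^E|_{I_p}$, if $\rb=\rho^E_\ell$ and $E$ has potentially good reduction at $p\neq\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (i) is clear, and (ii) is a standard consequence of Fontaine--Laffaille theory \cite[Section 2.4.1]{CHT}. In the other cases it suffices to represent the given subfunctor by a power series ring, since a map of complete local rings that is injective on tangent spaces is surjective.

In (iii), choose $\gamma\in G_p$ with $\rb(\gamma)\neq\chi(\gamma)$. The stable line of a lift $\rho$ is the image of $\rho(\gamma)-\chi(\gamma)$, so it is unique. A lift thus amounts to a line, which gives one variable, and a cocycle in $Z^1(G_p,A(1))$ with given reduction. By Kummer theory $Z^1(G_p,A(1))$ is free of rank $2$ if $p\neq\ell$ and of rank $3$ if $p=\ell$, compatibly with change of $A$.

In (iv), the finite group $\rho^E(I_p)$ injects into $\SL_2(\F_\ell)$. It is scalar, or cyclic with a generator that is non-scalar modulo $\ell$, or absolutely irreducible modulo $\ell$. Its centralizer $Z$ in $\SL_2$ is accordingly $\SL_2$, the norm one group of a quadratic $\Z_\ell$-algebra, or $\mu_2$. All of these are smooth. The lifts that equal $\rho^E$ on $I_p$ send $\frob_p$ to an arbitrary element of $\rho^E(\frob_p)\widehat Z(A)$, where the hat denotes completion at the identity. So our functor is a $\widehat Z$-torsor over $\widehat{\SL}_2/\widehat Z$, and is smooth of relative dimension $3$.
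\end{proof}

A \emph{datum} $\calD$ consists of a finite set $S$ of primes, containing $\ell$ and the primes where $\rb$ ramifies, and a smooth condition at each $p\in S$. At $\ell$ we require it to be (ii), or (iii) with $\chi$ unramified. A lift of $\rb$ has \emph{type} $\calD$ if it is unramified outside $S$ and satisfies these conditions. Let $\rho^\univ:G_\Q\to\GL_2(R_\calD)$ be the universal deformation of type $\calD$.

If $q\notin S$ and $\rb(\frob_q)$ has eigenvalues $-1$ and $1$, we write $\calD(q)$ for the datum obtained by adding $q$ to $S$, with condition (iii) for $\chi=1$. We write $\calD(q,q')$ when two primes are added.

\begin{theorem}[Wiles, Taylor--Wiles, Diamond]\label{thm TW}
The ring $R_\calD$ is finite and flat over $\Z_\ell$. Every homomorphism $R_\calD\to\Zb$ gives the representation $\rho^f$ of a newform $f$. The kernel of any surjection $\Z_\ell[[z_1,\dots,z_g]]\to R_\calD$ is generated by $g$ elements.
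\end{theorem}

\begin{proof}
The representation $\rb$ is modular, by \cite{BCDT} if it comes from an elliptic curve and by \cite{KW} in general. Having large image, it remains absolutely irreducible over every quadratic field. By \cite{Wiles,TW,Diamond}, the universal ring for its deformations that are unramified outside $S$ and flat, respectively ordinary, at $\ell$ is a Hecke algebra of weight $2$. Since $R_\calD$ is a quotient of this ring, it is finite and its points are modular.

As the local conditions are smooth, the number of relations in a minimal presentation of $R_\calD$ is at most the dimension of the dual Selmer group \cite{Bockle}. By the Greenberg--Wiles formula this dimension equals the number of variables. The last assertion follows. Finiteness now forces the relations and $\ell$ to form a regular sequence, which gives flatness.
\end{proof}

The next three sections prove the following lifting statement.

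\begin{proposition}\label{prop lifting}
Let $\rho:G_\Q\to\GL_2(\Z/\ell^r\Z)$ be a lift of type $\calD$ that has no lift of type $\calD$ to $\Z_\ell$.
\begin{enumerate}[label=(\alph*)]
\item If $r\geq2$, then for all primes $q$ in a set of positive density there is a homomorphism $R_{\calD(q)}\to\Zb$ whose representation is congruent to $\rho$ modulo $\ell^{r-1/2}$.
\item There are primes $q,q'$, outside any given finite set, such that $\rho$ has a lift to $\Z_\ell$ of type $\calD(q)$ or $\calD(q,q')$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm main}]
Take $\rb=\rho^E_\ell$, and let $S$ consist of the primes dividing $\ell N_0$. At $p\mid N_0$ use whichever of the conditions (iii), (iv) is satisfied by $\rho^E$. At $\ell$ use (ii) if $\ell\nmid N_0$. By the theory of the Tate curve, $\rho^E_{\ell^r}$ is unramified at the primes $p\mid M$ other than $\ell$, and flat at $\ell$ if $\ell\mid M$. Hence it has type $\calD$.

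If it lifts to a representation of type $\calD$ over $\Z_\ell$, put $D=1$. Otherwise apply Proposition \ref{prop lifting}, and let $D$ be the product of the added primes. In both cases Theorem \ref{thm TW} gives a newform $f$ with the required congruence.

The level of $f$ is determined by local-global compatibility \cite{Carayol,Saito}. Conditions (i) and (ii) contribute nothing, and (iv) gives the same conductor as for $E$. Under (iii) the local component is the Steinberg representation twisted by $\chi$, since the alternative is one-dimensional and cannot occur in a cusp form. So the level is $N_0D$. The congruences for $a_p(f)$ follow by taking traces.
\end{proof}

\section{The image of the universal deformation}\label{sec image}

We need two facts about Galois images. The first is standard.

\begin{lemma}\label{lem H1}
Let $\Gamma$ be the image of $\rb$. Then $V\not\simeq V(1)$, and
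\[H^1(\Gamma,V)=H^1(\Gamma,V(1))=0.\]
\end{lemma}

\begin{proof}
Complex conjugation has trace $-1$ on $V$ and $1$ on $V(1)$. For the vanishing we may assume that $\ell$ divides $|\Gamma|$. Then $\Gamma$, being irreducible, contains $\SL_2(\F_\ell)$, and so $\Gamma=\GL_2(\F_\ell)$. Restriction embeds the cohomology of $\Gamma$ in the part of the cohomology of the upper unipotent group $U$ that is fixed by the diagonal matrices. If $\ell=3$, then $V$ is free over $\F_3[U]$. If $\ell\geq5$, then $H^1(U,V)$ and $H^1(U,V(1))$ are lines on which $\diag(\alpha,1)$ acts by $\alpha^{-2}$ and $\alpha^{-1}$, so they have no invariants.
\end{proof}

The second adapts an argument of Boston \cite{Boston}. The condition at $\ell$ allows us to include $\ell=3$.

\begin{lemma}\label{lem image}
Let $R=R_\calD$, with maximal ideal $\mm$. The image of $\rho^\univ$ contains the kernel of $\SL_2(R)\to\SL_2(\F_\ell)$.
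\end{lemma}

\begin{proof}
The trace zero part of $\rho^\univ-1$ defines an equivariant homomorphism $\ker\rb\to V\otimes\mm/\mm^2$. As $V$ is absolutely irreducible, its image is $V\otimes\mathfrak a$ for a subspace $\mathfrak a\subset\mm/\mm^2$. Suppose that $\mathfrak a$ is a proper subspace. Then $R$ has a quotient $A$ of order $\ell^2$ over which $\ker\rb$ acts by scalars. If $A=\F_\ell[t]/(t^2)$, the deformation over $A$ is trivial by Lemma \ref{lem H1}, contrary to the surjectivity of $R\to A$. So $A=\Z/\ell^2\Z$.

Lift the restriction to $G_\ell$ of this deformation to $\Z_\ell$, within the smooth condition at $\ell$. If the lift is ordinary, choose $\tau\in I_\ell$ such that $\eps(\tau)$ is a primitive root modulo $\ell^2$. Its image is conjugate to $\diag(\eps(\tau),1)$, so $\tau^{\ell-1}$ lies in $\ker\rb$ and is not scalar over $A$. Otherwise the lift is the Tate module of a one-dimensional formal group of height $2$ over $\Z_\ell$. Then $\rb(I_\ell)$ has order $\ell^2-1$, while the points of order $\ell^2$ have valuation $1/(\ell^4-\ell^2)$. The image of $\ker\rb$ over $A$ therefore has order at least $\ell^2$, and again is not scalar. This contradiction shows that $\mathfrak a=\mm/\mm^2$.

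Let $\Gamma_j$ be the kernel of $\SL_2(R)\to\SL_2(R/\mm^j)$, so that $\Gamma_j/\Gamma_{j+1}=V\otimes\mm^j/\mm^{j+1}$. Commutators of $G_\Q$ with $\ker\rb$ show that $\rho^\univ(G_\Q)\cap\Gamma_1$ surjects onto $\Gamma_1/\Gamma_2$. Since $[V,V]=V$, further commutators fill up every $\Gamma_j/\Gamma_{j+1}$. The image is closed, so it contains $\Gamma_1$.
\end{proof}

\section{Auxiliary primes}\label{sec aux}

Fix a datum $\calD$ and a presentation
\[R=R_\calD=P/(F),\qquad P=\Z_\ell[[z]],\]
where $z$ and $F$ are vectors of the same length $g$. The next proposition says that every first order perturbation of the equations $F$ is realized by an auxiliary prime. The use of Poitou--Tate duality and Chebotarev's theorem to adjust a global lift comes from \cite{Ram}; see also \cite{KLR}. Here we apply it to a square zero extension of a large quotient of $R$.

\begin{proposition}\label{prop perturb}
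Let $u\in P^g$, and let $a$ be an element of the maximal ideal of $P$ such that $R/aR$ is finite. For every prime $q$ in a set of positive density there are $w\in P[[x]]^g$ and $h\in P[[x]]$ such that
\[R_{\calD(q)}\simeq P[[x]]/(F-xu-x^2w,\ a-xh).\]
The resulting isomorphism $R_{\calD(q)}/(x)\simeq R/aR$ respects the universal deformations.
\end{proposition}

\begin{proof}
Choose $k\geq1$ with $\ell^k\in aR$, and put
\[B=P[x]/(F-xu,\ x^2,\ ax,\ \ell^{2k}).\]
This is a finite local ring, the ideal $xB$ has square zero, and $B/xB=R/\ell^{2k}R$. Choose a basis in which $\rho^\univ$ sends a complex conjugation to $\diag(-1,1)$. By Lemma \ref{lem image} there is $\sigma\in G_\Q$ with
\[\rho^\univ(\sigma)=\diag\bigl(-(1+a)^{-1},\,1+a\bigr).\]
Consider the finite Galois modules
\[W=\ad^0\rho^\univ\otimes_R xB,\qquad W^*=\Hom(W,\mu_{\ell^{2k}}),\]
and the element $\nu=\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)\in W$. Since $ax=0$, we have $\sigma\nu=-\nu=\eps(\sigma)\nu$. Let $K$ be the kernel of $\rho^\univ\bmod\ell^{2k}$. It acts trivially on $W$, $\mu_{\ell^{2k}}$ and $W^*$. We fix a generator $\zeta$ of $\mu_{\ell^{2k}}$, and use it to regard this group as a subgroup of $\Q/\Z$.

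\emph{Step 1. If $\psi\in H^1(G_\Q,W^*)$ is nonzero, then $\psi(\kappa)(\nu)\neq0$ for some $\kappa\in K$.}

First, $\nu$ generates $W$ as a $\Z[G_\Q]$-module. Indeed, by Lemma \ref{lem image} its orbit contains $t^2\nu$ for all $t\in1+\mm$. So the module it generates contains $R\nu$, and is therefore an $R$-submodule. It is all of $W$ by Nakayama's lemma and the irreducibility of $V$.

Suppose that $\psi(\kappa)(\nu)=0$ for all $\kappa\in K$. The subgroup $\psi(K)\subset W^*$ is Galois stable and annihilates $\nu$, so it is zero. Thus $\psi\in H^1(G_\Q/K,W^*)$. Now $G_\Q/K$ is an extension of $\Gamma$ by an $\ell$-group, which has a normal filtration whose quotients are $V$ or trivial as $\Gamma$-modules. Lemma \ref{lem H1} and inflation-restriction give $H^1(G_\Q/K,V(1))=0$. All constituents of $W^*$ are isomorphic to $V(1)$, so $\psi=0$.

\emph{Step 2. The choice of $q$.}

By Step 1 and Chebotarev's theorem we can enlarge $S$, imposing the unramified condition at the new primes, until the group $Y=H^1(G_S,W^*)$ injects into $\bigoplus_{p\in S}H^1(G_p,W^*)$. This does not change $R$. By Poitou--Tate duality \cite[Chapter VIII]{NSW}, $H^2(G_S,W)$ then injects into $\bigoplus_{p\in S}H^2(G_p,W)$.

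By smoothness, the restriction of $\rho^\univ\bmod\ell^{2k}$ to $G_p$ has a lift $\rho_p$ to $B$ satisfying the condition at $p$, for each $p\in S$. Hence the global obstruction vanishes, and $\rho^\univ\bmod\ell^{2k}$ has a lift $\tilde\rho:G_S\to\GL_2(B)$. Write $\rho_p=(1+\eta_p)\tilde\rho|_{G_p}$ with $\eta_p\in Z^1(G_p,W)$, and let $\langle\ ,\ \rangle_p$ be the local Tate pairing.

For $\gamma\in K\sigma$ the value $\psi(\gamma)(\nu)$ depends only on the class $\psi\in Y$, because $\gamma\nu=\eps(\gamma)\nu$. By Step 1 and duality of finite abelian groups, the homomorphism
\[K\to\Hom(Y,\Q/\Z),\qquad \kappa\mapsto\bigl(\psi\mapsto\psi(\kappa)(\nu)\bigr),\]
is surjective. Since $\psi(\kappa\sigma)=\psi(\kappa)+\psi(\sigma)$, there is $\gamma\in K\sigma$ with
\begin{equation}\label{eqn choice}
\psi(\gamma)(\nu)=-\sum_{p\in S}\langle\eta_p,\psi\rangle_p\qquad\text{for all }\psi\in Y.
\end{equation}
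Let $q\notin S$ be any prime with a Frobenius element $\frob_q$ that agrees with $\gamma$ on the finite Galois extension cut out by $K$ and the classes in $Y$. These primes have positive density, and they satisfy $q\equiv-1\pmod{\ell^{2k}}$.

\emph{Step 3. A deformation of type $\calD(q)$.}

Choose $\tau\in I_q$ on which the tame character takes the value $\zeta$. Evaluation at $\tau$ identifies $H^1(G_q,W)/H^1_{\mathrm{ur}}(G_q,W)$ with the subgroup of $W$ on which $\frob_q$ acts by $q$, and this subgroup contains $\nu$. Up to a sign depending on conventions, the pairing of a class $\eta$ with an unramified class $\psi$ is $\psi(\frob_q)(\eta(\tau))$. By \eqref{eqn choice}, there is thus a class $\eta_q$ with $\eta_q(\tau)=\pm\nu$ such that
\[\sum_{p\in S\cup\{q\}}\langle\eta_p,\psi\rangle_p=0\qquad\text{for all }\psi\in Y.\]
Poitou--Tate duality now gives a cocycle $\xi\in Z^1(G_{S\cup\{q\}},W)$ that is cohomologous to $\eta_p$ at each $p\in S$ and has $\xi(\tau)=\pm\nu$.

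The representation $(1+\xi)\tilde\rho$ over $B$ satisfies the conditions at all $p\in S$, and sends $\tau$ to $1\pm\nu$. After conjugation by a matrix congruent to $1$ modulo $x$, which does not change the image of $\tau$, it sends $\frob_q$ to a diagonal matrix. The lower entry of this matrix is $1+a-xh_0$ for some $h_0\in P$. Put
\[T=(F-xu,\ a-xh_0),\qquad B'=B/(a-xh_0)=P[[x]]/(T,x^2).\]
The last equality holds because $\ell^k\in(T,x)$. Over $B'$ our representation has type $\calD(q)$. It defines a homomorphism $\beta:R'\to B'$, where $R'=R_{\calD(q)}$.

\emph{Step 4. The presentation.}

In a suitable basis the universal deformation over $R'$ sends $\frob_q$ to $\diag(q,1)$ and $\tau$ to $\left(\begin{smallmatrix}1&x'\\0&1\end{smallmatrix}\right)$. Hence $R'/(x')=R/(\alpha-1)$, where $\alpha\in1+\mm$ is an eigenvalue of $\rho^\univ(\frob_q)$. We have $\alpha-1\equiv a\pmod{\ell^{2k}}$ and $\ell^{2k}\in a^2R$, so $R'/(x')=R/aR$.

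The element $\beta(x')$ is a unit multiple of $x$, and $\beta$ induces the identity map from $R'/(x')=R/aR$ to $B'/(x)=R/aR$. In particular $\beta$ is surjective. Multiply $x'$ by a unit so that $\beta(x')=x$, and choose preimages in $R'$ of the variables $z$. This gives a surjection $P[[x]]\to R'$, whose kernel $J$ satisfies
\[J\subset(T,x^2),\qquad J+(x)=(T,x).\]

Choose a vector $T'$ with entries in $J$ and $T'\equiv T\pmod x$. The $g+2$ elements $(T,x)$ have finite quotient $R/aR$, so they form a regular sequence in $P[[x]]$. Therefore $(x)\cap(T,x^2)=x(T,x)$, and $T'\equiv(1+xC)T\pmod{x^2}$ for some matrix $C$. Multiplying by $(1+xC)^{-1}$, we may assume that $T'\equiv T\pmod{x^2}$.

Modulo $x$, the $g+1$ entries of $T'$ form a regular sequence that generates the image of $J$. So they are linearly independent in $J/(\ell,z,x)J$. By Theorem \ref{thm TW} the ideal $J$ can be generated by $g+1$ elements. Hence $J=(T')$, which is the required presentation.
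\end{proof}

We adapt the presentation to a given representation. Let $\rho$ be as in Proposition \ref{prop lifting}. By compactness there is a largest $s\geq r$ such that $\rho$ has a lift $\rho_s$ of type $\calD$ to $\Z/\ell^s\Z$. Take a minimal presentation $R=P/(F)$, so that the linear terms of $F$ are divisible by $\ell$. Translate the variables so that $\rho_s$ corresponds to $z=0$. Then $F(0)$ is divisible by $\ell^s$ and not by $\ell^{s+1}$. Number the variables and the relations from $0$ to $n=g-1$. After linear changes of both, using the Smith normal form, we have
\begin{equation}\label{eqn normal}
F_0\in\ell^s+\ell(z)+(z)^2,\qquad F_i\in\ell^{e_i}z_i+(z)^2\quad(1\leq i\leq n),
\end{equation}
with $1\leq e_1\leq\dots\leq e_n\leq\infty$.

\begin{corollary}\label{cor equations}
Let $u_1,\dots,u_n\in P$, and let $\lambda$ be a linear form in $z$ over $\Z_\ell$. For every prime $q$ in a set of positive density there are $w_1,\dots,w_n,h\in P$ and $d\in\ell^s\Z_\ell$ such that $R_{\calD(q)}\simeq P/(F'_0,\dots,F'_n)$, where
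\[F_0'=\lambda(z)+d-F_0h,\qquad F_i'=F_i-F_0u_i-F_0^2w_i\quad(1\leq i\leq n).\]
If $0<t\leq s$, any homomorphism $R_{\calD(q)}\to\Zb/\ell^t\Zb$ with $z\mapsto0$ gives the reduction of $\rho_s$.
\end{corollary}

\begin{proof}
As $R$ has only finitely many $\Zb$-points, we can choose $d\in\ell^s\Z_\ell$ such that $a=\lambda(z)+d$ vanishes at none of them. Apply Proposition \ref{prop perturb} with $u=(1,u_1,\dots,u_n)$. The relation $F_0=x+x^2w_0$ expresses $x$ as an element of $F_0+F_0^2P$, and substituting it gives the presentation. A homomorphism as in the last sentence kills $F_0$, hence $x$, so it factors through $R/aR$.
\end{proof}

\section{Solving the equations}\label{sec solve}

In Corollary \ref{cor equations} we may choose the $u_i$ and $\lambda$, but we know nothing about the $w_i$ and $h$. We must make a choice that works for all of them.

\subsection{One auxiliary prime}

The terms $F_0^2w_i$ are just too large for a direct use of Hensel's lemma. The following lemma gets around this by moving, over a ramified extension, to a point where the quadratic terms supply the missing derivatives.

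Let $\calO$ be the ring of integers of a finite extension of $\Q_\ell$, with uniformizer $\pi$. For a tuple of variables $y$, put
\[\EE(\pi,y)=(\pi^2)+\pi(y)^2\subset\calO[[y]].\]

\begin{lemma}\label{lem solve}
Let $y=(y_0,\dots,y_n)$, and let $\Phi_1,\dots,\Phi_n$ lie in the maximal ideal of $\calO[[y]]$. Let $0\leq m\leq n$, and suppose that the linear part of $\Phi_i$ is $y_i$ modulo $\pi$ for $1\leq i\leq m$. Then there are a linear form $\lambda$ and polynomials $\Lambda_1,\dots,\Lambda_n$ of degree at most $1$ over $\calO$, with $\Lambda_i=0$ for $i\leq m$, that have the following property. Any $H_0,\dots,H_n\in\calO[[y]]$ satisfying
\[H_0\equiv\lambda\pmod\pi,\qquad H_i\equiv\Phi_i+\pi\Lambda_i\pmod{\EE(\pi,y)}\quad(1\leq i\leq n)\]
have a common zero over a finite extension of $\calO$, with $v(y_j)\geq v(\pi)/2$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $\calO$ at once.

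We first describe how a variable is eliminated. Suppose that the coefficient of $y_1$ in $\Phi_1$ is a unit and that $\Lambda_1=0$. Let $y'$ be the tuple of the other variables. The equations $\Phi_1=0$ and $H_1=0$ are equivalent to $y_1=\varphi(y')$ and $y_1=\tilde\varphi(y')$, with $\varphi,\tilde\varphi\in(\pi,y')\subset\calO[[y']]$. The substitution $y_1=\varphi$ maps $\EE(\pi,y)$ into $\EE(\pi,y')$. Since $\tilde\varphi-\varphi$ is a unit multiple of $(H_1-\Phi_1)(\varphi,y')$, it lies in $\EE(\pi,y')$. Hence
\begin{equation}\label{eqn eliminate}
H_i(\tilde\varphi,y')\equiv\Phi_i(\varphi,y')+\pi\Lambda_i(\varphi,y')\pmod{\EE(\pi,y')}\qquad(i\geq2).
\end{equation}

\emph{Case 1: some $\Phi_i$ has a nonzero linear part modulo $\pi$.} After renumbering, which is needed only if $m=0$, the coefficient of $y_1$ in $\Phi_1$ is a unit. Take $\Lambda_1=0$. Let $\lambda,\Lambda_2,\dots,\Lambda_n\in\calO[y']$ be given by the induction hypothesis for the series $\Phi_i(\varphi,y')$, $i\geq2$, with $\max(m-1,0)$ in place of $m$. By \eqref{eqn eliminate} we obtain a solution $y'$. The coordinate $y_1=\tilde\varphi(y')$ also has valuation at least $v(\pi)/2$.

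In the remaining cases $m=0$.

\emph{Case 2: all linear and quadratic parts vanish modulo $\pi$.} This includes the case $n=0$. Take $\lambda=y_0$, and choose $\Lambda_i$ so that $\Phi_i+\pi\Lambda_i$ has constant term $0$ and linear part $\pi y_i$. Substitute $y=\pi t$. Then $H_0/\pi$ and the $H_i/\pi^2$ are integral power series in $t$ whose coefficients tend to zero. Modulo $\pi$ they equal $t_0,\dots,t_n$, up to additive constants. By Hensel's lemma they have a common zero $t\in\calO^{n+1}$.

\emph{Case 3: all linear parts vanish modulo $\pi$, but some quadratic part does not.} Let $Q_i$ be the quadratic part of $\Phi_i$, and let $b$ be the basis vector belonging to $y_1$. After a linear change of variables and a renumbering of the $\Phi_i$, the value $Q_1(b)$ is a unit. We may add constants in $\pi\calO$ to the $\Phi_i$, as these can be absorbed in the $\Lambda_i$. So we assume that $\Phi_i(0)=-\pi Q_i(b)$, and we look for $\Lambda_i$ without constant term.

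Let $\varpi^2=\pi$ and $\calO'=\calO[\varpi]$. Substitute $y=\varpi(b+t)$, and put $\Phi_i^\sharp=\Phi_i/\pi$ and $H_i^\sharp=H_i/\pi$ for $i\geq1$. These lie in $\calO'[[t]]$. The substitution maps $\EE(\pi,y)$ into $(\pi^2)$, so
\[\Phi_i^\sharp\equiv Q_i(b+t)-Q_i(b)\pmod\varpi,\qquad H_i^\sharp\equiv\Phi_i^\sharp+\varpi\Lambda_i(b+t)\pmod{\varpi^2}.\]
Thus the $\Phi_i^\sharp$ lie in the maximal ideal, and the coefficient of $t_1$ in $\Phi_1^\sharp$ is congruent to the unit $2Q_1(b)$.

Take $\Lambda_1=0$ and eliminate $t_1$ as above, writing $t_1=\varphi(t')$ for the solution of $\Phi_1^\sharp=0$. The induction hypothesis over $\calO'$, applied to the series $\Phi_i^\sharp(\varphi,t')$ for $i\geq2$, gives $\lambda'$ and $\Lambda_i'$. These matter only modulo $\varpi$, so we may take their coefficients in $\calO$. For $i\geq2$ write $\Lambda_i=c_iy_1+L_i(y')$, with $L_i$ a linear form. At $t_1=\varphi(t')$ we have
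\[\Lambda_i(b+t)=c_i\bigl(1+\varphi(t')\bigr)+L_i(t').\]
Since $\varphi(0)\in\varpi\calO'$, we can choose first $c_i$ and then $L_i$ so that this is congruent to $\Lambda_i'$ modulo $(\varpi)+(t')^2$. Finally take $\lambda(y)=\lambda'(y')$, so that $H_0/\varpi\equiv\lambda'(t')\pmod\varpi$.

By \eqref{eqn eliminate} over $\calO'$, the induction hypothesis applies to $H_0/\varpi,H_2^\sharp,\dots,H_n^\sharp$ after the elimination. It gives a solution $t$ whose coordinates have positive valuation. Then $y=\varpi(b+t)$ is the required zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop lifting}(a)]
Use the presentation \eqref{eqn normal}, where now $s\geq2$, and substitute $z=\ell^{s-1}y$. Then $F_0=\ell^sU$, with $U\in\Z_\ell[[y]]$ and $U(0)=1$. Let $m$ be the number of indices with $e_i<s-1$. For $i\geq1$ put
\[k_i=s-1+\min(e_i,s-1),\qquad\Phi_i=F_i/\ell^{k_i}\in\Z_\ell[[y]].\]
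Lemma \ref{lem solve} applies with $\pi=\ell$, and gives $\lambda$ and $\Lambda_i$.

For $i\leq m$ take $u_i=0$. For $i>m$ let $\tilde\Lambda_i$ be the polynomial of degree at most $1$ with $-U\tilde\Lambda_i\equiv\Lambda_i$ modulo $(y)^2$, and take $u_i=\ell^{s-1}\tilde\Lambda_i(y)$. This is a polynomial in $z$ with integral coefficients.

Let $q$ be any of the primes given by Corollary \ref{cor equations}, and put $H_0=F_0'/\ell^{s-1}$ and $H_i=F_i'/\ell^{k_i}$. Then $H_0\equiv\lambda(y)\pmod\ell$. Since $F_0^2$ is divisible by $\ell^{2s}$ and $k_i\leq2s-2$, we also have
\[H_i\equiv\Phi_i+\ell\Lambda_i\pmod{\EE(\ell,y)}\qquad(1\leq i\leq n).\]
By the lemma the $F_i'$ have a common zero with $v(z_j)\geq s-1/2$ for all $j$. It defines a homomorphism $R_{\calD(q)}\to\Zb$, whose representation is congruent to $\rho_s$ modulo $\ell^{s-1/2}$. As $s\geq r$, this proves the assertion.
\end{proof}

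\subsection{Two auxiliary primes}

To stay over $\Z_\ell$, we use one prime to bound the elementary divisors of the Jacobian matrix, and a second to remove the remaining error.

\begin{lemma}\label{lem two}
In the situation of \eqref{eqn normal}, for every prime $q$ in a set of positive density there is a lift of $\rho_s$ of type $\calD(q)$ to $\Z/\ell^{2s}\Z$ such that, for the corresponding homomorphism, the module
\[\Omega_{R_{\calD(q)}/\Z_\ell}\otimes_{R_{\calD(q)}}\Z/\ell^{2s}\Z\]
is killed by $\ell^s$. If $e_i<s$ for all $i$, then $\rho_s$ has a lift of type $\calD(q)$ to $\Z_\ell$.
\end{lemma}

\begin{proof}
This time substitute $z=\ell^sy$, and let $m$ be the number of indices with $e_i<s$. Take $u_i=0$ for $i\leq m$, and let $u_i$ be a linear form for $i>m$. In the notation of Corollary \ref{cor equations}, put $H_0=F_0'/\ell^s$ and $H_i=F_i'/\ell^{s+\min(e_i,s)}$. These are integral power series in $y$ whose coefficients tend to zero. As $F_0/\ell^s\equiv1\pmod\ell$, their reductions modulo $\ell$ are
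\[H_0\equiv\lambda(y)-c_0,\qquad H_i\equiv y_i\quad(1\leq i\leq m),\qquad H_i\equiv Q_i(y)+L_i(y)-c_i\quad(i>m).\]
Here $Q_i$ is the quadratic part of $F_i$. We can prescribe the linear forms $\lambda$ and $L_i$, but not the constants $c_i$.

Let $X\subset\F_\ell^{n+1}$ be the subspace $y_1=\dots=y_m=0$, of dimension $n-m+1$. Regard $Q=(Q_i)_{i>m}$ and $L=(L_i)_{i>m}$ as maps $X\to\F_\ell^{n-m}$. Choose a nonzero $b\in X$, with $Q(b)\neq0$ if possible, and let $dQ_b$ be the differential of $Q$ at $b$. If $n>m$, the kernel of $dQ_b$ contains a vector $b'$ independent of $b$. This is clear if $Q=0$; otherwise it holds because the kernel is nonzero and $dQ_b(b)=2Q(b)\neq0$.

Choose $\lambda$ with $\lambda(b)=1$, and with $\lambda(b')=0$ if $n>m$. Put $X_0=X\cap\ker\lambda$. Either $X_0=0$ or $dQ_b$ is not injective on $X_0$. So there is a nilpotent endomorphism $\delta$ of $X_0$ with the same kernel as $dQ_b|_{X_0}$. We can then choose $L$ such that $L|_{X_0}$ is an isomorphism and $dQ_b=L\delta$ on $X_0$.

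Whatever $c_0$ is, the series $H_0,\dots,H_m$ vanish modulo $\ell$ at the point $c_0b$. The common kernel of their differentials there is $X_0$. On $X_0$ the differential of $(H_i)_{i>m}$ is the isomorphism $L(1+c_0\delta)$. Thus the full Jacobian matrix of $H$ is invertible at $c_0b$. By Hensel's lemma $c_0b$ lifts to a common zero $y\in\Z_\ell^{n+1}$ of $H_0,\dots,H_m$.

At $z=\ell^sy$ all the $F_i'$ vanish modulo $\ell^{2s}$, and they vanish exactly if $m=n$. This gives the lifts. The Jacobian matrix of $F'$ with respect to $z$ is obtained from that of $H$ by multiplying the rows by $1$ and by the $\ell^{\min(e_i,s)}$. So its elementary divisors divide $\ell^s$, and it presents the module of differentials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop lifting}(b)]
Let $q$ and the lift $\rho'$ over $\Z/\ell^{2s}\Z$ be given by Lemma \ref{lem two}. If $\rho'$ has a lift of type $\calD(q)$ to $\Z_\ell$, we are done. Otherwise form the presentation \eqref{eqn normal} for $\calD(q)$ and $\rho'$, with invariants $s'\geq2s$ and $e_i'$.

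Its Jacobian matrix at the origin, taken modulo $\ell^{2s}$, presents the module in Lemma \ref{lem two}. Since $2s>s$, all its elementary divisors divide $\ell^s$. In particular no row is divisible by $\ell^{s+1}$, so $e_i'\leq s<s'$ for all $i$. The last assertion of Lemma \ref{lem two} now gives a prime $q'$ and a lift of type $\calD(q,q')$ to $\Z_\ell$. Each of the two primes was chosen from an infinite set, so they can avoid any finite set.
\end{proof}

\section{Necessity of an auxiliary prime}\label{sec necessity}

The number of auxiliary primes in Theorem \ref{thm main}(a) cannot be reduced. We show this with an example from \cite[Section 2]{DY}, from which we take the numerical data.

\begin{proposition}
The elliptic curve
\[E:\ y^2+xy=x^3-x^2-2626x+52244\]
satisfies the assumptions of Theorem \ref{thm main} with $\ell=3$, $r=3$, $N_0=71$ and $M=2$. If $f$ is a newform of level dividing $71$ and $\rho^f\equiv\rho^E\pmod{3^t}$, then $t\leq2$.
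\end{proposition}

\begin{proof}
The curve has conductor $142$, with $v_2(\Delta)=27$, $v_{71}(\Delta)=1$ and $a_5(E)=2$. It is semistable and $a_5(E)\not\equiv1+5\pmod3$, so $E[3]$ is irreducible and $\rho^E_3$ is surjective. Inertia at $71$ acts on $E[3]$ through a nontrivial unipotent matrix. Thus the assumptions hold.

There are no newforms of level $1$. For a newform $f$ of level $71$, the coefficient $a_5(f)$ is a root of
\[X^3-5X^2-2X+25\qquad\text{or}\qquad X^3+3X^2-2X-7.\]
Both polynomials take the value $9$ at $X=2$. Hence $v(a_5(f)-a_5(E))\leq2$.
\end{proof}

So $\rho^E_{27}$ does not strongly arise from level $71$, while by Theorem \ref{thm main} it strongly arises from level $71q$ for a set of primes $q$ of positive density.

\begin{remark}
We do not know whether one prime always suffices in Theorem \ref{thm main}(b), nor whether the exponent $r-1/2$ in (a) can always be replaced by $r$. Both are true when $R_\calD$ is generated by one element over $\Z_\ell$, since then $n=0$ in Lemma \ref{lem two}. In general the difficulty lies in the constants $c_i$ in the proof of that lemma, which our Chebotarev conditions on $q$ do not control.
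\end{remark}

\end{document}
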